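\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\newcommand{\head}[1]{\par\vspace{4mm}\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\vspace{4mm}\noindent\textsc{#1}}

\title{The Pitman-Yor surface of a probability in $\R^d$:\\ convex order and Cauchy laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Let $\alpha$ be a probability on $\R^d$ and let $\mu_{\sigma,s}(\alpha)$ be the law of the mean of the Pitman-Yor random probability with discount $\sigma$, intensity $s$ and base $\alpha$. Letac and Piccioni proved that the Dirichlet curve $s\mapsto\mu_{0,s}(\alpha)$ decreases in the convex order, and conjectured that it passes twice through the same point only when $\alpha$ is Cauchy. We settle both matters for the two-parameter family. First, $\mu_{\tau,t}(\alpha)$ is smaller than $\mu_{\sigma,s}(\alpha)$ in the convex order for every $\alpha$ with a mean if and only if $\sigma\leq\tau$ and $s+\sigma\leq t+\tau$; the martingale coupling is explicit. Second, for distinct parameters satisfying these inequalities, the two laws are equal if and only if $\alpha$ is Cauchy. This proves the conjecture. Finally, whenever neither pair of parameters dominates the other in this sense, we construct a non-Cauchy $\alpha$ for which the two laws are equal.

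\vspace{4mm}\noindent
\textsc{Keywords:} Dirichlet curve, Pitman-Yor process, convex order, Cauchy distribution.

\vspace{2mm}\noindent
\textsc{MSC2020 classification:} 60G57, 60E15, 62E10.
\end{abstract}

\section{Introduction}

Let $p=(\sigma,s)$ with $0\leq\sigma<1$ and $s>-\sigma$. Take independent random variables $Y_n\sim\beta(1-\sigma,s+n\sigma)$ and set
$$W_n=Y_n(1-Y_1)\cdots(1-Y_{n-1}),\qquad n\geq1.$$
These numbers add up to $1$ almost surely, and we call them the weights of parameter $p$. We adjoin the parameter $o=(0,0)$, whose weights are $(1,0,0,\ldots)$, and we write $\Theta$ for the set of all these parameters. If $\alpha$ is a probability on a measurable space and if $B_1,B_2,\ldots$ are iid with law $\alpha$ and independent of the weights, then
$$P_p=\sum_{n\geq1}W_n\delta_{B_n}$$
is the Pitman-Yor random probability with base $\alpha$ (see Pitman and Yor (1997)). For $\sigma=0$ this is Sethuraman's (1994) construction of the Dirichlet random probability governed by $s\alpha$.

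Denote by $FT^\sigma_d$ the set of probabilities $\alpha$ on $\R^d$ which integrate $\|x\|^\sigma$ if $\sigma>0$, and $\log(1+\|x\|)$ if $\sigma=0$. The latter is the condition of Feigin and Tweedie (1989). For $\alpha\in FT^\sigma_d$ the series
\begin{equation}\label{X}
\int_{\R^d}xP_p(dx)=\sum_{n\geq1}W_nB_n
\end{equation}
converges absolutely with probability one (the short proof is recalled in Section 3). We denote its law by $\mu_p(\alpha)$ and call $p\mapsto\mu_p(\alpha)$ the Pitman-Yor surface of $\alpha$. Its edge $t\mapsto\mu(t\alpha)=\mu_{(0,t)}(\alpha)$, which starts from $\mu_o(\alpha)=\alpha$, is the Dirichlet curve of Letac and Piccioni (2014).

For two probabilities on $\R^d$ with means, $\nu\prec\mu$ means that $\int\psi\,d\nu\leq\int\psi\,d\mu$ for every convex $\psi$. The main theorem of Letac and Piccioni states that $\mu(t\alpha)\prec\mu(s\alpha)$ when $s\leq t$ and $\alpha$ has a mean. To extend it, define a partial order on $\Theta$ as follows. Throughout the paper $p=(\sigma,s)$ and $q=(\tau,t)$, and
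$$p\leq q\quad\Longleftrightarrow\quad\sigma\leq\tau\ \text{ and }\ s+\sigma\leq t+\tau.$$

\head{Theorem 1.1:} For $p,q\in\Theta$ the following statements are equivalent.
\begin{itemize}
\item[(a)] $p\leq q$.
\item[(b)] For every base $\alpha$ one can build $P_p$ and $P_q$ on one probability space so that $\E(P_p(A)\,|\,P_q)=P_q(A)$ for every measurable set $A$.
\item[(c)] $\mu_q(\alpha)\prec\mu_p(\alpha)$ for every $d$ and every probability $\alpha$ on $\R^d$ with a mean.
\item[(d)] $\mu_q(\alpha)\prec\mu_p(\alpha)$ for $\alpha=(1-\epsilon)\delta_0+\epsilon\delta_1$, along some sequence $\epsilon\searrow0$.
\end{itemize}

We turn to the case of equality, where no mean is assumed. Following Letac and Piccioni, say that $\alpha$ is Cauchy in $\R^d$ if its image by each linear form is a one-dimensional Cauchy law or a Dirac mass. Equivalently, the Fourier transform of each such image has the form $e^{cu}$ for $u\geq0$, with $c$ complex. Since $\prod_ne^{cuW_n}=e^{cu}$, we then have $\mu_p(\alpha)=\alpha$ for all $p$; in the Dirichlet case this goes back to Yamato (1984). The same partial order decides whether the converse holds.

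\head{Theorem 1.2:} Let $p\neq q$ be in $\Theta$.
\begin{enumerate}
\item If $p\leq q$ and $\alpha\in FT^\tau_d$, then $\mu_p(\alpha)=\mu_q(\alpha)$ if and only if $\alpha$ is Cauchy in $\R^d$.
\item If neither $p\leq q$ nor $q\leq p$, there exists $\alpha\in FT_1^{\max(\sigma,\tau)}$ which is not Cauchy and satisfies $\mu_p(\alpha)=\mu_q(\alpha)$.
\end{enumerate}

Taking $\sigma=\tau=0$ gives the conjecture of Letac and Piccioni (2014, Section 5).

\head{Corollary 1.3:} Suppose that $\int_{\R^d}\log(1+\|x\|)\alpha(dx)<\infty$. If $\mu(s\alpha)=\mu(t\alpha)$ for one pair $0\leq s<t$, then $\alpha$ is Cauchy in $\R^d$. Thus a Dirichlet curve is either constant or injective.

\vspace{4mm}
Section 2 compares these statements with earlier work and gives examples. Section 3 collects the tools. Theorem 1.1 is proved in Section 4, and the two parts of Theorem 1.2 in Sections 5 and 6.

\section{Comments and examples}

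\textsc{Comments:}
\begin{enumerate}
\item The closest result to Theorem 1.1 is in Pitman (2018). He shows that refining a random sequence of weights lowers the corresponding mean in the convex order, and he recovers in this way the theorem of Letac and Piccioni. Together with known fragmentation constructions (Pitman (1999), Gnedin and Pitman (2007)), this gives comparisons when the discount or the intensity increases, and we claim no novelty for those. The new features of Theorem 1.1 are that the intensity may \emph{decrease} by as much as the discount increases, and that no further comparison is possible.

\item Corollary 1.3 was proved for $(s,t)=(0,1)$ by Lijoi and Regazzini (2004). Letac and Piccioni proved it for integers $s,t$ with $t-s\in\{1,2\}$, and for all $s<t$ when $\alpha$ has a mean. If $s=0$, or if $t/s$ is an integer, the common law is a fixed point of a smoothing transform with finitely many weights, so these cases can be deduced from Alsmeyer and Meiners (2013, Theorem 2.2). We know of no earlier proof for general $s$ and $t$.

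\item The equation $\mu_p(\alpha)=\mu_q(\alpha)$ says that two linear forms in iid variables, with random coefficients, have the same law. For deterministic coefficients this is the subject of Linnik's theory (see Kagan, Linnik and Rao (1973); for random coefficients see Zinger, Klebanov and Melamed (1984)). From that theory we borrow the idea that the answer depends on the zeros of the difference of the power sums of the coefficients, and that an extra real zero allows one to perturb a stable law.

\item If $p\leq q$, $p\neq q$, and if $\alpha$ has a mean and is not Dirac, then $\int\psi\,d\mu_q(\alpha)<\int\psi\,d\mu_p(\alpha)$ for every strictly convex $\psi$ such that the left side is finite. Indeed, equality in Jensen's inequality would make the two means in (b) almost surely equal, which Theorem 1.2 forbids.
\end{enumerate}

\noindent\textsc{Examples:}
\begin{enumerate}
\item The parameter $(\tau,0)$ corresponds to the normalized jumps of a $\tau$-stable subordinator. By Theorem 1.1, $\mu_{(\tau,0)}(\alpha)\prec\mu(s\alpha)$ for all $\alpha$ with a mean if and only if $s\leq\tau$. For $\alpha=(1-a)\delta_0+a\delta_1$ this says that Lamperti's generalized arcsine law with index $\tau$ and mean $a$ is smaller than $\beta(\tau a,\tau(1-a))$. On the other hand, no intensity $s$, however large, gives $\mu(s\alpha)\prec\mu_{(\tau,0)}(\alpha)$ for all such $\alpha$.

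\item The parameters $(0,1)$ and $(\frac12,0)$ are not comparable. For $\alpha=\frac12(\delta_0+\delta_1)$ both give the law $\beta(\frac12,\frac12)$, the second one by L\'evy's arcsine law (see Pitman (2018), Section 2.4). Theorem 1.2 says that a coincidence of this kind occurs for every noncomparable pair and for no comparable one.
\end{enumerate}

\section{Moments of the weights and Fourier transform of the mean}

The letter $C$ denotes positive constants which may change from line to line.

Let $w$ be a sequence of positive numbers with sum $1$. A size-biased permutation of $w$ is a random sequence $(J_n)$ of distinct integers such that
$$\Pr(J_n=i\,|\,J_1,\ldots,J_{n-1})=\frac{w_i}{1-w_{J_1}-\cdots-w_{J_{n-1}}},\qquad i\notin\{J_1,\ldots,J_{n-1}\}.$$
Almost surely every positive integer appears in it. We use the following classical theorem (Perman, Pitman and Yor (1992), Pitman (1996)).

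\head{Proposition 3.1.} Let $W$ be the weights of parameter $p\neq o$ and, given $W$, let $(J_n)$ be a size-biased permutation of $W$. Then $(W_{J_n})_{n\geq1}$ has the same law as $W$.

\vspace{4mm}
Write $\sum^*$ for a sum over $k$-tuples of distinct indices. By Proposition 3.1, for $f\geq0$ the expectation of $\sum^*f(W_{i_1},\ldots,W_{i_k})$ equals that of $f(W_1,\ldots,W_k)/(Y_1\cdots Y_k)$. A change of variables gives the known formula (see Handa (2009))
\begin{multline}\label{COR}
\frac1{k!}\,\E\sum\nolimits^*f(W_{i_1},\ldots,W_{i_k})\\
=\frac{a_k(p)\,\Gamma(1+s)}{\Gamma(1-\sigma)^k\,\Gamma(s+k\sigma)}\int f(w)\Big(1-\sum_{j=1}^kw_j\Big)^{s+k\sigma-1}\prod_{j=1}^k\frac{dw_j}{w_j^{1+\sigma}}.
\end{multline}
Here the integral is over $\{w_j>0,\ \sum w_j<1\}$, $a_1(p)=1$, and
$$0<a_k(p)=\frac{(s+\sigma)(s+2\sigma)\cdots(s+(k-1)\sigma)}{k!}\leq(1+|s|)^k.$$

Let $T_p\sim\beta(1-\sigma,s+\sigma)$, with $T_o=1$. The case $k=1$ leads to the operator
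$$L_pf(u)=\E\sum_nf(uW_n)=\E\left(\frac{f(uT_p)}{T_p}\right),$$
where by convention $f(0)=0$, and to the function
$$m_p(z)=\E\sum_nW_n^z=\E(T_p^{z-1})=\frac{\Gamma(1+s)\Gamma(z-\sigma)}{\Gamma(1-\sigma)\Gamma(z+s)},\qquad\Re z>\sigma.$$
This function has no zeros, and by Stirling's formula
\begin{equation}\label{ST}
m_p(z)\,z^{s+\sigma}\rightarrow\frac{\Gamma(1+s)}{\Gamma(1-\sigma)}\qquad\text{as }|z|\rightarrow\infty,\ \Re z>\sigma.
\end{equation}

For a nondecreasing function $\omega\geq0$ on $[0,\infty)$ put
\begin{equation}\label{OM}
\omega_\sigma(u)=\int_0^1\omega(uv)\frac{dv}{v^{1+\sigma}}=u^\sigma\int_0^u\omega(x)\frac{dx}{x^{1+\sigma}}.
\end{equation}
We call $\omega$ a $\sigma$-majorant if $\omega_\sigma$ is finite. In that case $L_p\omega$ is finite, and $\omega_\sigma(u)$ decreases to $0$ as $u\searrow0$. If $B\sim\alpha\in FT^\sigma_d$ and $\sigma<r\leq1$, then
\begin{equation}\label{CHI}
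\chi(u)=\E\min(1,\|uB\|^r)\quad\text{is a $\sigma$-majorant.}
\end{equation}
Indeed $\int_0^1\min(1,(vb)^r)v^{-1-\sigma}dv$ is at most $C(1+b^\sigma)$ if $\sigma>0$, and at most $C(1+\log(1+b))$ if $\sigma=0$. With $r=1$ we get $\E\sum_n\min(1,W_n\|B_n\|)=L_p\chi(1)<\infty$, which proves the convergence of (\ref{X}).

For $c>0$ let $I^c$ be convolution on $(0,\infty)$ with $x^{c-1}/\Gamma(c)$, and let $I^0$ be the identity, so that $I^cI^{c'}=I^{c+c'}$. Then
\begin{equation}\label{ABEL}
L_pf(u)=\Gamma(1+s)\,u^{1-s}I^{s+\sigma}g(u),\qquad\text{where }g(x)=\frac{f(x)}{\Gamma(1-\sigma)x^{1+\sigma}}.
\end{equation}

\head{Proposition 3.2.} If $L_p|f|<\infty$ and $L_pf=0$ on $(0,\delta)$, then $f=0$ almost everywhere on $(0,\delta)$.

\head{Proof.} For $p=o$ there is nothing to prove. Otherwise the function $g$ of (\ref{ABEL}) is locally integrable on $[0,\delta)$ and $I^{s+\sigma}g=0$. Hence $I^ng=0$ for an integer $n>s+\sigma$, and we differentiate $n$ times. $\square$

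\vspace{4mm}
For a complex function $h$ on $[0,\infty)$ with $h(0)=0$ define, when it makes sense,
$$\Phi_ph(u)=\E\prod_n(1+h(uW_n)).$$
If $1+h$ is the Fourier transform of $\alpha\in FT_1^\sigma$, then $\Phi_ph$ is that of $\mu_p(\alpha)$. Since the weights have sum $1$,
\begin{equation}\label{INV}
1+\tilde h(u)=e^{-cu}(1+h(u))\quad\Longrightarrow\quad\Phi_p\tilde h(u)=e^{-cu}\Phi_ph(u).
\end{equation}
The linear part of $\Phi_p$ is $L_p$. The next proposition shows that $L_p$ can also be factored out of the nonlinear part, leaving a small remainder. It is the key to Section 5.

\head{Proposition 3.3.} There are constants $\eta,C>0$, depending only on $p$, with the following property. Let $h$ be continuous, with $|h|\leq\omega$ for a $\sigma$-majorant $\omega$. Then on the interval $\{u>0:\omega_\sigma(u)\leq\eta\}$ there is a function $N_ph$ such that
$$\Phi_ph=1+L_p(h+N_ph),\qquad|N_ph|\leq C\omega_\sigma\,(\omega+\sigma\omega_\sigma),$$
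and $L_p(|h|+|N_ph|)<\infty$.

\head{Proof.} For $p=o$ take $N_ph=0$. For $p\neq o$ let $g(x)=h(x)x^{-1-\sigma}/\Gamma(1-\sigma)$ and define
$$N_ph(u)=\Gamma(1-\sigma)\,u^{1+\sigma}\sum_{k\geq2}a_k(p)\,I^{(k-1)\sigma}(g^{*k})(u).$$
Among $n$ positive numbers with sum $u$, one is at least $u/n$. Therefore, for nonnegative functions,
$$(f_1*\cdots*f_n)(u)\leq\sum_{i=1}^n\Big(\sup_{[u/n,u]}f_i\Big)\prod_{l\neq i}\int_0^uf_l(x)dx.$$
Apply this to $k$ copies of $|g|$ together with, if $\sigma>0$, $k-1$ copies of $j(x)=x^{\sigma-1}/\Gamma(\sigma)$. We have
$$\int_0^u|g|\leq Cu^{-\sigma}\omega_\sigma(u),\qquad\sup_{[u/2k,u]}|g|\leq Ck^2u^{-1-\sigma}\omega(u),$$
$$\int_0^uj\leq Cu^\sigma,\qquad\sup_{[u/2k,u]}j\leq Cku^{\sigma-1}.$$
The powers of $u$ cancel and we obtain, for $\sigma=0$ as well as for $\sigma>0$,
$$u^{1+\sigma}I^{(k-1)\sigma}(|g|^{*k})(u)\leq C^k\omega_\sigma(u)^{k-1}\big(\omega(u)+\sigma\omega_\sigma(u)\big).$$
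If $\eta$ is small enough, summing over $k\geq2$ gives $|N_ph|\leq N_p|h|\leq C\omega_\sigma(\omega+\sigma\omega_\sigma)$. By (\ref{OM}), this bound is $O(\omega(x)+\sigma x^{2\sigma})$ as $x\rightarrow0$. Hence $L_p(|h|+N_p|h|)$ is finite on our interval.

Now expand the product defining $\Phi_ph$ and use (\ref{COR}):
$$\Phi_ph(u)=1+\Gamma(1+s)\,u^{1-s}\sum_{k\geq1}a_k(p)\,I^{s+k\sigma}(g^{*k})(u).$$
Since $I^{s+k\sigma}=I^{s+\sigma}I^{(k-1)\sigma}$, formula (\ref{ABEL}) shows that the right side is $1+L_p(h+N_ph)(u)$. The same computation with $|h|$ has a finite result, which justifies the interchanges. $\square$

\vspace{4mm}
The last tool is a standard factorization of beta laws. We agree that $\beta(a,0)=\delta_1$.

\head{Proposition 3.4.} Let $0<a\leq a'$, $b\geq b'\geq0$ and $\xi'\sim\beta(a',b')$. There is a random variable $Z$ in $(0,1]$, independent of $\xi'$, such that $Z\xi'\sim\beta(a,b)$. If $b>0$ and $(a,b)\neq(a',b')$, then $|\E(Z^z)|<1$ for all $z\neq0$ with $\Re z\geq0$.

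\head{Proof.} By Gauss's integral for $\Gamma'/\Gamma$, if $\xi\sim\beta(a,b)$ and $\Re z\geq0$ then
$$\E(\xi^z)=\exp\Big(-\int_0^\infty(1-e^{-zx})\nu_{a,b}(x)dx\Big),\qquad\nu_{a,b}(x)=\frac{e^{-ax}(1-e^{-bx})}{x(1-e^{-x})}.$$
The function $\nu=\nu_{a,b}-\nu_{a',b'}$ is nonnegative. Take for $-\log Z$ a nonnegative infinitely divisible variable with L\'evy density $\nu$ and no drift. Under the last hypothesis $\nu>0$, so $\int_0^\infty\Re(1-e^{-zx})\nu(x)dx>0$ for $z\neq0$. $\square$

\section{Proof of Theorem 1.1}

The first two steps prove (a) $\Rightarrow$ (b) $\Rightarrow$ (c). The implication (c) $\Rightarrow$ (d) is trivial, and the third step proves (d) $\Rightarrow$ (a).

\step{First step.} Let $p\leq q$. We may assume $p\neq q$, so that $q\neq o$. Let $W$ be the weights of parameter $q$, let $(J_n)$ be a size-biased permutation of $W$, and put $R_n=1-W_{J_1}-\cdots-W_{J_n}$, with $R_0=1$. By Proposition 3.1 the ratios $R_n/R_{n-1}$ are independent with laws $\beta(t+n\tau,1-\tau)$. The hypothesis $p\leq q$ gives
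$$s+n\sigma\leq t+n\tau\quad(n\geq1),\qquad1-\sigma\geq1-\tau.$$
If $p\neq o$, Proposition 3.4 thus provides independent variables $Z_n$, independent of $(W,J)$, such that $Z_nR_n/R_{n-1}\sim\beta(s+n\sigma,1-\sigma)$. (On the Dirichlet curve the $Z_n$ are iid with law $\frac st\delta_1+(1-\frac st)\beta(s,1)$.) If $p=o$ take $Z_n=0$. Let $\pi_n=Z_1\cdots Z_n$, with $\pi_0=1$, and define a sequence $W'$ by
$$W'_{J_n}=\pi_{n-1}R_{n-1}-\pi_nR_n.$$
By construction $(W'_{J_n})_{n\geq1}$ is a sequence of weights of parameter $p$.

\step{Second step.} We claim that $\E(W'_i\,|\,W)=W_i$. Let $W^{(n)}_i=W'_i$ if $i\in\{J_1,\ldots,J_n\}$, and $W^{(n)}_i=\pi_nW_i$ otherwise. The increment $W_i^{(n)}-W_i^{(n-1)}$ vanishes if $i\in\{J_1,\ldots,J_{n-1}\}$. For the other $i$ it equals
$$(\pi_{n-1}-\pi_n)\big(R_{n-1}\mathbf{1}_{\{J_n=i\}}-W_i\big).$$
Given $W$, $Z$ and $J_1,\ldots,J_{n-1}$, the event $J_n=i$ then has probability $W_i/R_{n-1}$, so the increment has conditional mean zero. Thus, given $(W,Z)$, the sequence $(W_i^{(n)})_{n\geq0}$ is a martingale in $[0,1]$. It starts at $W_i$ and is eventually equal to $W'_i$, which proves the claim.

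Now take $(B_i)$ iid with law $\alpha$ and independent of $(W,J,Z)$, and set
$$P_q=\sum_iW_i\delta_{B_i},\qquad P_p=\sum_iW'_i\delta_{B_i}=\sum_nW'_{J_n}\delta_{B_{J_n}}.$$
The sequence $(B_{J_n})$ is again iid and independent of $(W,J,Z)$, so $P_p$ has the required law. The claim gives $\E(P_p(A)\,|\,W,B)=P_q(A)$, and (b) follows by conditioning on $P_q$.

If (b) holds, then $\E(\int f\,dP_p\,|\,P_q)=\int f\,dP_q$ for every $\alpha$-integrable $f$. Apply this to the coordinates of $\R^d$ and use Jensen's inequality to get (c).

\step{Third step.} Assume (d), and let $X\sim\mu_p((1-\epsilon)\delta_0+\epsilon\delta_1)$. In the expansion of $\E(\sum_iW_iB_i)^n$, the terms with all indices equal contribute $\epsilon m_p(n)$, and the others at most $\epsilon^2$ in total. Using the convex function $|x|^n$ and letting $\epsilon\searrow0$, we get $m_q(n)\leq m_p(n)$ for all $n$. By (\ref{ST}) this forces $s+\sigma\leq t+\tau$.

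Next, for fixed $\lambda>0$ and $f(x)=1-e^{-x}$ we have
$$\E(e^{-\lambda X})=\E\prod_n\big(1-\epsilon f(\lambda W_n)\big)=1-\epsilon L_pf(\lambda)+O(\epsilon^2),$$
because $\sum_nf(\lambda W_n)\leq\lambda$. Since $e^{-\lambda x}$ is convex, $L_pf(\lambda)\leq L_qf(\lambda)$. If we had $\sigma>\tau$, integration against $\lambda^{-1-\sigma}d\lambda$ would give $\E(T_p^{\sigma-1})\leq\E(T_q^{\sigma-1})$. The left side is infinite and the right side is finite. Hence $\sigma\leq\tau$. $\square$

\section{Cauchy distribution and comparable parameters}

This section proves the first part of Theorem 1.2. Let $p\leq q$ with $p\neq q$. Proposition 3.4, with $(a,b)=(1-\tau,t+\tau)$ and $(a',b')=(1-\sigma,s+\sigma)$, gives a variable $V$ in $(0,1]$, independent of $T_p$, such that $T_q\sim T_pV$. Define
$$Kf(u)=\E\left(\frac{f(uV)}{V}\right),\qquad\kappa(z)=\E(V^{z-1})=\frac{m_q(z)}{m_p(z)}\quad(\Re z>\tau).$$
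Then $L_q=L_pK$, the operator $K$ multiplies $u^z$ by $\kappa(z)$, and $Kf(u)$ depends only on the values of $f$ on $(0,u]$. By the last assertion of Proposition 3.4,
\begin{equation}\label{K1}
|\kappa(z)|<1\qquad\text{for }\Re z\geq1,\ z\neq1.
\end{equation}
In particular $\Pr(V=1)<1$, so $\kappa'(1)<0$ and $\kappa(r)>1$ for $\tau<r<1$. By (\ref{ST}), $\kappa$ has a limit at infinity, which we can compute along the real axis:
\begin{equation}\label{K2}
\kappa(z)\rightarrow\Pr(V=1)<1\qquad\text{as }|z|\rightarrow\infty,\ \Re z>\tau.
\end{equation}

\head{Proposition 5.1.} Let $h$ be continuous, with $|h|\leq\omega$ for a $\tau$-majorant $\omega$, and suppose that $\Phi_ph=\Phi_qh$. Then there exist $\delta,C>0$ such that almost everywhere on $(0,\delta)$
\begin{equation}\label{KEY}
|h-Kh|\leq\mathcal{E}+K\mathcal{E},\qquad\text{where }\ \mathcal{E}=C\omega_\tau\,(\omega+\tau\omega_\tau).
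\end{equation}

\head{Proof.} Since $\omega_\sigma\leq\omega_\tau$, Proposition 3.3 applies to both $p$ and $q$ on some interval $(0,\delta)$, and $|N_ph|$ and $|N_qh|$ are at most $\mathcal{E}$ there. On this interval $L_p(h+N_ph)=L_pK(h+N_qh)$, with absolutely convergent integrals. Proposition 3.2 gives $h+N_ph=Kh+KN_qh$ almost everywhere. $\square$

\head{Proof of Theorem 1.2, part 1.} The `if' part was seen in Section 1. For the converse, taking images by linear forms reduces the problem to $d=1$. Let $B\sim\alpha\in FT_1^\tau$ with $\mu_p(\alpha)=\mu_q(\alpha)$, and for $u\geq0$ set
$$h(u)=\E(e^{iuB})-1,\qquad\omega(u)=\E\min(2,u|B|).$$
Then $|h|\leq\omega$, and $\omega$ is a $\tau$-majorant by (\ref{CHI}). So (\ref{KEY}) holds, and after replacing $B$ by a small multiple of itself we may assume that $\delta>1$. We also note that
\begin{equation}\label{KL}
Kf\leq L_qf\quad\text{if $f\geq0$ and $f(u)/u$ is nonincreasing,}
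\end{equation}
because $T_pV\leq V$. Thus $K\omega$ is finite, and $Kh$ is continuous by dominated convergence.

\step{First step.} We show that $\E|B|^r<\infty$ for all $r\in(\tau,1)$. Fix such an $r$. If $\tau>0$, assume for the moment that
\begin{equation}\label{BOOT}
\E|B|^\gamma<\infty\quad\text{for some }\gamma\in[\tau,1)\text{ with }r<2\gamma.
\end{equation}
Then $\omega_\tau(u)=O(u^\gamma)$ as $u\rightarrow0$. This follows from (\ref{OM}) if $\gamma=\tau$, and from $\omega(u)\leq2u^\gamma\E|B|^\gamma$ if $\gamma>\tau$. So, whether $\tau$ is zero or not, $\tau\omega_\tau^2=O(u^{r'})$ for some $r'>r$.

Let $R=-\Re h\geq0$ and take real parts in (\ref{KEY}). Since $\omega_\tau(u)\rightarrow0$, for each $\epsilon>0$ there is $\delta_1>0$ such that
\begin{equation}\label{RE}
KR\leq R+\epsilon(\omega+K\omega)+Cu^{r'}\qquad\text{almost everywhere on }(0,\delta_1).
\end{equation}
For $f\geq0$ and $x>0$ write $\Lambda f(x)=\int_x^\infty f(u)u^{-1-r}du$. By Fubini's theorem
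\begin{equation}\label{LK}
\Lambda Kf(x)=\E\big(V^{r-1}\Lambda f(xV)\big).
\end{equation}
The integrals $\int_y^\infty(1-\cos v)v^{-1-r}dv$ and $\int_y^\infty\min(2,v)v^{-1-r}dv$ both lie between two positive multiples of $\min(1,y^{-r})$. Hence $\Lambda R(x)$ and $\Lambda\omega(x)$ both lie between two positive multiples of
$$\E\min(|B|^r,x^{-r})=x^{-r}\chi(x),$$
where $\chi$ is as in (\ref{CHI}) and the multiples depend only on $r$. We deduce three facts from (\ref{LK}).
\begin{itemize}
\item $\Lambda KR(x)\leq Cx^{-r}K\chi(x)$, which is finite by (\ref{KL}) and (\ref{CHI}).
\item $\Lambda\omega\leq C_r\Lambda R$ and $\Lambda K\omega\leq C_r\Lambda KR$, where $C_r$ depends only on $r$.
\item $\Lambda KR\geq\kappa(r)\Lambda R\geq\Lambda R$, because $\Lambda R$ is nonincreasing and $V\leq1$.
\end{itemize}
Integrating (\ref{RE}) against $u^{-1-r}du$ on $(x,\delta_1)$ therefore gives
$$\Big(1-\frac1{\kappa(r)}-2\epsilon C_r\Big)\Lambda KR(x)\leq\Lambda KR(\delta_1)+C,$$
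where the right side does not depend on $x$. Choose $\epsilon$ so that the bracket is positive. Then $\Lambda KR(x)$, and with it $\E\min(|B|^r,x^{-r})$, stays bounded as $x\searrow0$. Thus $\E|B|^r<\infty$.

If $\tau=0$ the step is complete. If $\tau>0$, we have shown that a finite moment of order $\gamma\in[\tau,1)$ implies finite moments of all orders less than $\min(2\gamma,1)$. Starting from $\gamma=\tau$, finitely many applications reach any $r<1$, so assumption (\ref{BOOT}) can be dropped.

\step{Second step.} We show that $h(u)=cu+O(u^{3/2})$ as $u\rightarrow0$, for some complex $c$. By the first step, $\omega$ and $\omega_\tau$ are $O(u^r)$ for every $r\in(\tau,1)$. So by (\ref{KEY}) the continuous function $\Delta=h-Kh$ satisfies $|\Delta(u)|\leq Cu^{3/2}$ on $(0,1]$. Since $\kappa(3/2)<1$, the series $h_1=\sum_{n\geq0}K^n\Delta$ converges on $(0,1]$ to a continuous function with $|h_1(u)|\leq Cu^{3/2}$ and $h_1-Kh_1=\Delta$.

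Put $h_0=h-h_1$ on $(0,1]$ and $h_0=0$ on $(1,\infty)$. Then $h_0=Kh_0$ on $(0,1]$. For every $r\in(\tau,1)$, both $|h_0(u)|$ and $|Kh_0(u)|$ are bounded on $(0,\infty)$ by a multiple of $u^r$. We now use the Wiener-Hopf method. Let
$$F(z)=\int_0^1h_0(u)\frac{du}{u^{1+z}}\quad(\Re z<1),\qquad F_1(z)=\int_1^\infty Kh_0(u)\frac{du}{u^{1+z}}\quad(\Re z>\tau).$$
These functions are holomorphic. For fixed $r\in(\tau,1)$, $F$ is bounded on $\Re z\leq r$ and $F_1$ is bounded on $\Re z\geq r$. In the strip $\tau<\Re z<1$, Fubini's theorem gives
$$F(z)+F_1(z)=\int_0^\infty Kh_0(u)\frac{du}{u^{1+z}}=\kappa(z)F(z).$$
Thus $F_1/(\kappa-1)$ continues $F$ meromorphically to the whole plane. By (\ref{K1}) and $\kappa'(1)\neq0$, the only possible singularity is a simple pole at $1$. By (\ref{K2}), the continuation is bounded near infinity. Moreover $F(z)\rightarrow0$ as $z\rightarrow-\infty$ along the real axis. Liouville's theorem gives $F(z)=c/(1-z)$, and the uniqueness of Mellin transforms gives $h_0(u)=cu$ on $(0,1]$.

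\step{Third step.} Let $\tilde h(u)=e^{-cu}(1+h(u))-1$. We show that $\tilde h=0$. By the second step
$$M(u)=\sup_{0<v\leq u}|\tilde h(v)|v^{-3/2}$$
is finite for all $u$, and by (\ref{INV}) we have $\Phi_p\tilde h=\Phi_q\tilde h$. Apply Proposition 5.1 to $\tilde h$ with the majorant $\tilde\omega(u)=M(u)u^{3/2}$, which satisfies $\tilde\omega_\tau\leq2\tilde\omega$. For almost all small $v$ we get
$$|\tilde h(v)|\leq\kappa(3/2)M(v)v^{3/2}+CM(v)^2v^3.$$
Since $\tilde h$ is continuous and $M$ is nondecreasing, for small $u$ we have
$$M(u)\leq\big(\kappa(3/2)+CM(u)u^{3/2}\big)M(u).$$
The bracket is less than $1$ when $u$ is small enough. So $\tilde h=0$ on some interval $[0,u_0]$ with $u_0>0$.

If $u\leq2u_0$, at most one of the numbers $uW_n$ exceeds $u_0$. Hence $\Phi_p\tilde h=1+L_p\tilde h$ and $\Phi_q\tilde h=1+L_pK\tilde h$ on $[0,2u_0]$. By Proposition 3.2, $\tilde h=K\tilde h$ almost everywhere on this interval. This gives $M(2u_0)\leq\kappa(3/2)M(2u_0)$, that is $M(2u_0)=0$. By induction $\tilde h=0$ on $[0,\infty)$. Thus $\E(e^{iuB})=e^{cu}$ for all $u\geq0$, and $\alpha$ is Cauchy. $\square$

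\section{Noncomparable parameters}

This section proves the second part of Theorem 1.2. Exchanging $p$ and $q$ if necessary, we have $\sigma<\tau$ and $s+\sigma>t+\tau>0$. The function
$$D(z)=1-\frac{m_p(z)}{m_q(z)}$$
is holomorphic on $\Re z>\tau$ and vanishes at $1$. It tends to $1$ as $z\searrow\tau$ and, by (\ref{ST}), as $|z|\rightarrow\infty$. If $D'(1)\neq0$, then $D$ takes negative values near $1$, so it has another real zero $z_0>\tau$. If $D'(1)=0$ we put $z_0=1$.

We shall use this extra zero to build a solution $h$ of $\Phi_ph=\Phi_qh$ as a mixture of powers $u^z$. We shall then check that $e^{-\lambda u}(1+h(u))$ is the Fourier transform of a probability when $\lambda$ is large.

\step{First step.} We set up the space of mixing measures. Fix $a$ with $\max(\tau,z_0/2)<a<z_0$. For a slope $\ell\in(0,1]$ consider the sets
$$\Sigma_x=\{z:\ \Re z\geq x,\ |\Im z|\leq\ell\,\Re z\}.$$
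Since $D$ has finitely many zeros in $\Re z\geq a$, we can choose $\ell$ and $b\in(z_0,2a)$ so that no zero lies on the boundary of $\Sigma_b$. Note that $\Sigma_a+\Sigma_a\subset\Sigma_b\subset\Sigma_a$. Let $\M_x$ be the Banach space of complex measures on $\Sigma_x$ with the total variation norm. For $\rho,\rho'\in\M_a$ write $\rho\simeq\rho'$ if $\int F\,d\rho=\int F\,d\rho'$ for every $F$ which is holomorphic on $\Re z>\tau$ and bounded on $\Sigma_a$.

If $z_0\neq1$, put $\rho_0=-\delta_{z_0}$. If $z_0=1$, let $\rho_0$ be the measure $\frac{1}{2\pi}(z-1)^{-2}dz$ on a small positively oriented circle around $1$, so that $\int F\,d\rho_0=iF'(1)$. In both cases $\rho_0\in\M_a$ and $D\rho_0\simeq0$.

There is also a bounded linear map $S:\M_b\rightarrow\M_b$ such that $D\,S\rho\simeq\rho$. To define it, take disjoint closed discs $U_j\subset\Sigma_b$ centered at the zeros of $D$ in $\Sigma_b$. Let $U'_j$ be the concentric open discs of half the radius, and let $U'$ be their union. Set
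$$S\rho=\frac{\mathbf{1}_{\Sigma_b\setminus U'}}{D}\,\rho+\sum_j\left.\frac1{2\pi iD(\zeta)}\Big(\int_{U'_j}\frac{\rho(dz)}{\zeta-z}\Big)d\zeta\right|_{\zeta\in\partial U_j}.$$
This map is bounded because $|D|$ is bounded below on $\Sigma_b\setminus U'$. The relation $D\,S\rho\simeq\rho$ is Cauchy's integral formula.

\step{Second step.} We express the equation $\Phi_ph=\Phi_qh$ in this space. Write $G_\sigma(z)=\Gamma(z-\sigma)/\Gamma(1-\sigma)$. For $z\in\Sigma_a$ and $x=\Re z$ we have
\begin{equation}\label{GAM}
G_\sigma(x)\leq C^x|G_\sigma(z)|,\qquad\Gamma(x+1)\leq C^x|G_\sigma(z)|,
\end{equation}
and the same with $\tau$ in place of $\sigma$. Indeed,
$$\left|\frac{\Gamma(v)}{\Gamma(v+iy)}\right|^2=\prod_{n\geq0}\Big(1+\frac{y^2}{(v+n)^2}\Big)\leq\exp\Big(\frac{y^2}{v^2}+\frac{y^2}{v}\Big).$$
Taking $v=x-\sigma\geq(1-\tau/a)x$ and $|y|\leq x$ gives the first inequality. The second follows because $\Gamma(x+1)/G_\sigma(x)$ grows polynomially.

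For $\rho\in\M_a$ of small norm define
$$h(u)=\int\frac{u^z}{G_\sigma(z)}\rho(dz),\qquad\Psi_p(\rho)=\sum_{k\geq2}a_k(p)\rho^{*k}\in\M_b.$$
By (\ref{GAM}), $h$ is continuous on $[0,\infty)$ with $h(0)=0$. Formula (\ref{COR}) and the Dirichlet integral give
$$\frac1{k!}\,\E\sum\nolimits^*W_{i_1}^{z_1}\cdots W_{i_k}^{z_k}=a_k(p)\frac{\Gamma(1+s)}{\Gamma(s+z_1+\cdots+z_k)}\prod_{j=1}^kG_\sigma(z_j).$$
Expanding the product in $\Phi_ph$, we obtain for every $u>0$
\begin{equation}\label{PHI}
\Phi_ph(u)=1+\int\frac{u^zm_p(z)}{G_\sigma(z)}\big(\rho+\Psi_p(\rho)\big)(dz).
\end{equation}
The interchanges are justified because, by (\ref{GAM}), the same expansion with absolute values is at most
$$1+\Gamma(1+s)\,\sup_{x\geq a}\frac{(Cu)^x}{\Gamma(s+x)}\,\sum_{k\geq1}a_k(p)\|\rho\|^k<\infty.$$

Let $A=G_\tau/G_\sigma$. On $\Sigma_a$, $|A(z)|$ lies between two positive multiples of $(\Re z)^{\sigma-\tau}$; in particular $A$ is bounded. We can write $h(u)=\int u^zG_\tau(z)^{-1}(A\rho)(dz)$, so (\ref{PHI}) also holds with $(q,\tau,A\rho)$ in place of $(p,\sigma,\rho)$. Subtracting, we find
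\begin{equation}\label{DIF}
\Phi_qh(u)-\Phi_ph(u)=\int\frac{u^zm_q(z)}{G_\sigma(z)}\big(D\rho-Q(\rho)\big)(dz),
\end{equation}
where
$$Q(\rho)=(1-D)\Psi_p(\rho)-\frac1A\Psi_q(A\rho).$$
The function $u^zm_q(z)/G_\sigma(z)$ is holomorphic on $\Re z>\tau$ and bounded on $\Sigma_a$. So it suffices to solve $D\rho\simeq Q(\rho)$.

\step{Third step.} We solve this equation. If $x_1,\ldots,x_k\geq a$, then $x_1+\cdots+x_k\leq ka^{1-k}x_1\cdots x_k$. The estimate on $A$ therefore gives
$$\left|\frac{A(z_1)\cdots A(z_k)}{A(z_1+\cdots+z_k)}\right|\leq C^k\qquad(z_1,\ldots,z_k\in\Sigma_a).$$
As $D$ is bounded on $\Sigma_a$, we have $Q(\rho)=\sum_{k\geq2}Q_k(\rho,\ldots,\rho)$, where $Q_k$ is a $k$-linear map from $\M_a$ to $\M_b$ of norm at most $C^k$. Thus $Q(0)=0$ and, near $0$,
$$\|Q(\rho)-Q(\rho')\|\leq C(\|\rho\|+\|\rho'\|)\|\rho-\rho'\|.$$
For small $\epsilon>0$ the map $\rho_1\mapsto SQ(\epsilon\rho_0+\rho_1)$ is then a contraction of the closed ball of radius $\epsilon$ of $\M_b$. Fix such an $\epsilon$, let $\rho_1$ be the fixed point, and let $\rho=\epsilon\rho_0+\rho_1$. Then $D\rho\simeq Q(\rho)$, and (\ref{DIF}) gives $\Phi_ph=\Phi_qh$.

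\step{Fourth step.} We turn $h$ into a probability. For $\lambda>1$ let
$$\phi(u)=e^{-\lambda u}(1+h(u)),\qquad\phi(-u)=\overline{\phi(u)}\qquad(u\geq0).$$
By (\ref{GAM}) this continuous function is integrable when $\lambda$ is large. Let $f(y)=\frac1{2\pi}\int e^{-iuy}\phi(u)du$. Write $\zeta=\lambda+iy=re^{i\theta}$, so that $r\geq\lambda$, $|\theta|<\pi/2$ and $\cos\theta=\lambda/r$. With $H(z)=\Gamma(z+1)/G_\sigma(z)$ we have
\begin{equation}\label{DEN}
\pi f(y)=\Re\Big(\frac1\zeta+\int H(z)\zeta^{-1-z}\rho(dz)\Big).
\end{equation}
In the rest of the proof the constants $C$ depend neither on $\lambda$ nor on $y$. By (\ref{GAM}), $|H(z)\zeta^{-z}|\leq(C/r)^{\Re z}$ on $\Sigma_a$. As $\rho_1$ is carried by $\Sigma_b$, for large $\lambda$ we get
$$\pi rf(y)\geq\cos\theta+\Omega-Cr^{-b},\qquad\Omega=\epsilon r\,\Re\int H(z)\zeta^{-1-z}\rho_0(dz).$$
We check that the right side is positive for all $y$ when $\lambda$ is large. Recall that $b>z_0$.
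\begin{itemize}
\item If $z_0>1$, then $|\Omega|\leq C/r$, and the right side is at least $(\lambda-C)/r$.

\item If $z_0=1$, then
$$\Omega=\frac\epsilon r\Big(\big(H'(1)-H(1)\log r\big)\sin2\theta+H(1)\,\theta\cos2\theta\Big).$$
Since $|\sin2\theta|\leq2\lambda/r$, the right side is at least $\frac\lambda r\big(1-C\frac{\log r}r\big)-\frac Cr$.

\item If $z_0<1$, then $\Omega=-\epsilon H(z_0)r^{-z_0}\cos((1+z_0)\theta)$ with $H(z_0)>0$. Fix $\theta_0$ with $\frac\pi{2(1+z_0)}<\theta_0<\frac\pi2$. For $|\theta|\geq\theta_0$, $\Omega$ is at least a fixed positive multiple of $r^{-z_0}$, which dominates $Cr^{-b}$. For $|\theta|\leq\theta_0$, the right side is at least $\cos\theta_0-C\lambda^{-z_0}$.
\end{itemize}

Fix $\lambda$ so that $f>0$. If a continuous integrable function has a nonnegative Fourier transform, that transform is integrable and the inversion formula holds. Since $\phi(0)=1$, it follows that $\alpha(dy)=f(y)dy$ is a probability with Fourier transform $\phi$. By (\ref{DEN}), $f(y)=O(|y|^{-2}+|y|^{-1-a})$ at infinity. As $a>\tau$, we have $\alpha\in FT_1^\tau$. The third step and (\ref{INV}) give $\mu_p(\alpha)=\mu_q(\alpha)$.

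It remains to see that $\alpha$ is not Cauchy. As $u\searrow0$, the contribution of $\rho_1$ to $h(u)$ is $O(u^b)$. So $h(u)$ is asymptotic to $-\epsilon u^{z_0}/G_\sigma(z_0)$ if $z_0\neq1$, and to $i\epsilon u\log u$ if $z_0=1$. For a Cauchy law we would have $h(u)=e^{cu}-1$ for some complex $c$, which is either identically zero or asymptotic to $cu$. $\square$

\section{References}
\begin{enumerate}
\item \textsc{Alsmeyer, G. and Meiners, M.} (2013) `Fixed points of the smoothing transform: two-sided solutions.' \textit{Probab. Theory Related Fields} \textbf{155}, 165-199.

\item \textsc{Feigin, P. and Tweedie, R.L.} (1989) `Linear functionals and Markov chains associated with Dirichlet processes.' \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{105}, 579-585.

\item \textsc{Gnedin, A. and Pitman, J.} (2007) `Poisson representation of a Ewens fragmentation process.' \textit{Combin. Probab. Comput.} \textbf{16}, 819-827.

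\item \textsc{Handa, K.} (2009) `The two-parameter Poisson-Dirichlet point process.' \textit{Bernoulli} \textbf{15}, 1082-1116.

\item \textsc{Kagan, A.M., Linnik, Yu.V. and Rao, C.R.} (1973) \textit{Characterization problems in mathematical statistics.} Wiley, New York.

\item \textsc{Letac, G. and Piccioni, M.} (2014) `The Dirichlet curve of a probability in $\R^d$.' arXiv:1405.4744. Published as `Dirichlet curves, convex order and Cauchy distribution', \textit{Bernoulli} \textbf{24} (2018), 1-29.

\item \textsc{Lijoi, A. and Regazzini, E.} (2004) `Means of a Dirichlet process and multiple hypergeometric functions.' \textit{Ann. Probab.} \textbf{32}, 1469-1495.

\item \textsc{Perman, M., Pitman, J. and Yor, M.} (1992) `Size-biased sampling of Poisson point processes and excursions.' \textit{Probab. Theory Related Fields} \textbf{92}, 21-39.

\item \textsc{Pitman, J.} (1996) `Random discrete distributions invariant under size-biased permutation.' \textit{Adv. Appl. Probab.} \textbf{28}, 525-539.

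\item \textsc{Pitman, J.} (1999) `Coalescents with multiple collisions.' \textit{Ann. Probab.} \textbf{27}, 1870-1902.

\item \textsc{Pitman, J.} (2018) `Random weighted averages, partition structures and generalized arcsine laws.' arXiv:1804.07896.

\item \textsc{Pitman, J. and Yor, M.} (1997) `The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator.' \textit{Ann. Probab.} \textbf{25}, 855-900.

\item \textsc{Sethuraman, J.} (1994) `A constructive definition of Dirichlet priors.' \textit{Statist. Sinica} \textbf{4}, 639-650.

\item \textsc{Yamato, H.} (1984) `Characteristic functions of means of distributions chosen from a Dirichlet process.' \textit{Ann. Probab.} \textbf{12}, 262-267.

\item \textsc{Zinger, A.A., Klebanov, L.B. and Melamed, J.A.} (1984) `Characterizations of probability laws by the properties of identical distribution of linear forms with random coefficients' (in Russian). \textit{Zap. Nauchn. Sem. LOMI} \textbf{136}, 58-73.
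\end{enumerate}

\end{document}
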